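\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sgn}{sgn}
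\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Weak properness of moduli stacks of curves by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Smyth and van der Wyck that the seven stacks in the first three steps of the Hassett--Keel program are weakly proper. The limits of a family of smooth curves are parameterized by a convex polyhedron, stability is a linear optimization problem on it, and any two limits specialize to the one at their midpoint. For the last of the seven stacks we use the later definition of Alper, Fedorchuk, Smyth and van der Wyck, and we show that the theorem is false for the original one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hassett--Keel program asks for modular interpretations of the log canonical models of $\overline{M}_g$. Hassett and Hyeon \cite{HH1,HH2} obtained its first two steps from geometric invariant theory (GIT): elliptic tails are traded for cusps, as in Schubert's space \cite{Sch}, and then elliptic bridges are traded for tacnodes. To reach the third step without GIT, Alper, Smyth and van der Wyck \cite{ASW} defined a sequence of stacks of curves with singularities $A_k\colon y^2=x^{k+1}$, $k\leq4$. Most of these stacks are not separated. Their substitute for properness is \emph{weak properness}: a family over a punctured disc has limits, and exactly one of them is a closed point of the stack. We give a short proof of the main theorem of \cite{ASW}.

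\begin{theorem}\label{T:main}
Let $2g-2+n>0$, $(g,n)\neq(2,0)$ and $k\in\{2,3,4\}$.
\begin{enumerate}
\item The stacks $\SM_{g,n}(A_k^-)$, $\SM_{g,n}(A_k)$ and $\SM_{g,n}(A_k^+)$ of Definition~\ref{D:stability} are algebraic and weakly proper.
\item The inclusions
\[
\SM_{g,n}(A_k^-)\hookrightarrow\SM_{g,n}(A_k)\hookleftarrow\SM_{g,n}(A_k^+)
\]
are open immersions. Here $\SM_{g,n}(A_2^-)=\SM_{g,n}$, and $\SM_{g,n}(A_k^+)=\SM_{g,n}(A_{k+1}^-)$ for $k=2,3$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Six of these seven stacks are exactly those of \cite{ASW}. For $\SM_{g,n}(A_4^+)$, that paper removes only the curves with a nodally attached Weierstrass tail, whereas its published successor \cite[\S2]{AFSW} removes all curves with a nodally attached Weierstrass chain. We use the published definition. A change is unavoidable, since the original stack is not weakly separated for $(g,n)=(4,1)$ (Proposition~\ref{P:counter}).

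\medskip

The argument of \cite{ASW} classifies the closed points of $\SM_{g,n}(A_k)$, computes the action of their automorphism groups on their deformation spaces, and identifies the inclusions above with variations of GIT on \'etale slices. The same method is used in \cite{AFSW,AFS} to construct proper good moduli spaces, whose existence implies weak properness. Recently Gori, Modin and Pernice \cite{GMP} have applied the criteria of \cite{AHLH} to a related sequence of stacks, which includes $\SM_{g,n}(A_2)$, $\SM_{g,n}(A_3)$ and an enlargement of $\SM_{g,n}(A_4)$. Their proof also rests on a classification of automorphism groups and equivariant deformations.

These later papers prove more than weak properness, and we do not recover good moduli spaces. In exchange, we need no classification of closed points, no equivariant deformation theory, no slice theorem and no GIT. Our tools are stable reduction, the basic theory of curves over a discrete valuation ring, and flattening by blow-up. No result of \cite{ASW,AFSW,AFS,GMP} is used.

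\subsection*{The polyhedron of limits}
Take the Deligne--Mumford limit of a family of smooth curves, and think of a node $zw=t^\ell$ as a segment of length $\ell$. If $E$ is an elliptic bridge in the limit, we may insert a rational curve at distance $r$ from $E$ on each of its two segments and then contract $E$. The result is a tacnode. If two bridges share a segment, their radii satisfy
\[
r_1\geq0,\qquad r_2\geq0,\qquad r_1+r_2\leq\ell.
\]
Suppose that their other segments are long, and that there are no further bridges and no elliptic tails. Then the rational points of this triangle are the $A_3$-stable limits. The origin is the $A_3^-$-stable limit. The $A_3^+$-stable limits form the opposite side, where $r_1+r_2$ is maximal. Each endpoint of that side retains one of the two elliptic curves. All its interior points give the same curve, in which the two bridges have become three rational curves joined by tacnodes, and both endpoints specialize to this curve.

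The general case is similar. For each of the seven stacks, the limits form a face of a polyhedron (Theorem~\ref{T:face}), and a destabilizing chain is a direction in which a certain linear function increases. The closed limit is unique because a face is convex.

Several ingredients come from earlier work. Contracting everything within a given radius of a genus one subcurve is due to Smyth \cite{Smy} and Ranganathan, Santos-Parker and Wise \cite{RSW}; see \cite{Bat,Boz} for higher genus, and \cite{NW} for a description by Laurent expansions. A variable radius is used for non-separated stacks in genus one in \cite{BDP}, and a combinatorial approach of this kind in higher genus is proposed in \cite[\S1.1]{GMP}. Our alternating directions appear in \cite[\S7]{ASW} as one-parameter subgroups, and we treat them as Berge \cite{Ber} treats augmenting paths. Reduction to smooth generic fibers and induction on the genus are both used, for other valuative criteria, in \cite{GMP}.

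\subsection*{Roadmap}
Section~\ref{S:weak} explains how much of weak properness can be read off from families of smooth curves. Section~\ref{S:stability} defines the stacks and proves that they are open. Section~\ref{S:models} constructs the polyhedron and proves the specialization to midpoints, and Section~\ref{S:stable} locates the stable limits in it. Section~\ref{S:proof} completes the proof and discusses the original definition of $A_4^+$-stability.

\subsection*{Conventions}
We work over an algebraically closed field $\CC$ of characteristic zero, and $(g,n)$ is always as in Theorem~\ref{T:main}. Curves are connected, reduced and projective, genus means arithmetic genus, and marked points $p_i$ are smooth and distinct. We write $L=\omega(\sum p_i)$. The \emph{special points} of a component are the points of its normalization over singular or marked points. A \emph{line} is a smooth rational curve. A \emph{bead} is a component whose normalization is a line with exactly two special points.

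The letter $\kappa$ denotes an arbitrary algebraically closed extension of $\CC$. We let $K=\bigcup_N\kappa((t^{1/N}))$, which is algebraically closed, with valuation ring $R$ and valuation $v$, where $v(t)=1$. Any finite amount of data over $R$ is defined over some $\kappa[[t^{1/N}]]$, and we work over such a ring whenever we complete, normalize or contract. The special fiber of a family $\cC$ over $R$ is written $C$. For $\kappa$-points $x,y$ of a stack $\cX$, we say that $x$ \emph{specializes} to $y$ if $y$ is in the closure of $x$ in $\cX_\kappa$. A $K$-point \emph{extends} if it is the generic fiber of an $R$-point.

\section{Weak properness}\label{S:weak}

In this section we recall the definition of weak properness and relate it to families with smooth generic fiber.

\begin{definition}[{\cite[\S2]{ASW}}]
An algebraic stack $\cX$ over $\CC$ is \emph{weakly separated} if, for every valuation ring $V$ and all $h_1,h_2\in\cX(V)$ with isomorphic generic fibers, the points $h_1(0),h_2(0)\in|\cX\times\Spec V|$ are equal whenever both are closed. It is \emph{weakly proper} if it is also of finite type and universally closed.
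\end{definition}

Let $\cU_{g,n}$ be the stack of $n$-pointed curves of genus $g$ with $L$ ample and with singularities among $A_1,\dots,A_4$. We use its standard presentation. Fix $m$ such that $L^m$ is very ample with $H^1=0$ on all these curves, and put $N=h^0(L^m)$. The pointed curves embedded by $L^m$ form a locally closed subscheme $H$ of $\mathrm{Hilb}(\PP^{N-1})\times(\PP^{N-1})^n$, and $\cU_{g,n}=[H/\PGL_N]$. A family over a local ring lifts to $H$ once a basis of sections is chosen. The scheme $H$ embeds equivariantly in $\PP(W)$ for a representation $W$ of $G=\GL_N$. Plane singularities of a curve can be deformed independently and without obstruction. Hence $H$ is smooth, smooth curves are dense in it, and it is irreducible.

Let $\cX\subset\cU_{g,n}$ be a nonempty open substack.

\begin{definition}
Two curves in $\cX(\kappa)$ are \emph{linked} if they are the special fibers of two families in $\cX(R)$ with the same smooth generic fiber.
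\end{definition}

Since $K$ can itself play the role of $\kappa$, this also makes sense for curves in $\cX(K)$.

\begin{lemma}\label{L:reduction}\leavevmode
\begin{enumerate}
\item $\cX$ is weakly separated if and only if any two linked curves have a common specialization in $\cX$.
\item If every smooth curve in $\cX(K)$ extends, then every curve in $\cX(K)$ is linked to one that extends.
\item If every closed point of $\cX_K$ extends, then every $K$-point extends. If this holds for all $\kappa$, then $\cX$ is universally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset H$ be the preimage of $\cX$, and let $Z\subset Y\times Y$ be the closure of the constructible set of pairs of isomorphic smooth curves. Every $\kappa$-point of $Z$ lies on a curve in $Z_\kappa$ whose general point is in that set, so it is a linked pair. Conversely, linked pairs lie in $Z$. As smooth curves are dense, $Z$ contains all pairs of isomorphic curves.

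(1) Lift $h_1,h_2$ to $Y(V)$. The generic point of $(h_1,h_2)$ lies in $Z$, and so the closed point does too. Thus $h_1(0)$ and $h_2(0)$ are linked over the algebraic closure of the residue field. If their orbits are closed, they stay closed over that field, and a common specialization forces them to agree. For the converse, specialize two linked curves to closed points. These are again linked, because $Z$ is closed and $G\times G$-invariant, and so they are equal.

(2) We work over $\kappa$. By the flattening theorem \cite[I, 5.2.2]{RG}, there is a blow-up $M'$ of the projective variety $\overline{M}_{g,n}$ such that the closure $Y'\subset Y\times M'$ of the graph of the moduli map $Y\dashrightarrow M'$ is flat over $M'$. Each closed point of $M'$ is the center of an $R$-point whose generic point avoids the exceptional locus and represents a smooth curve of $\cX$. By hypothesis this $R$-point lifts to $Y'$. Hence $Y'\to M'$ is faithfully flat, and \emph{every} $R$-point of $M'$ lifts to $Y'$.

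Given $x\in Y(K)$, lift it to $x'\in Y'(K)$. Its image in $M'$ extends to an $R$-point, which we lift to $y'\in Y'(R)$. Both projections $Y'\times_{M'}Y'\to Y'$ are open, so pairs of isomorphic smooth curves are dense in this fiber product. Therefore $(x',y'_K)$ maps into $Z$.

(3) Let $x\in Y(K)$ be defined over the fraction field of $R_0=\kappa[[t^{1/e}]]$, and let $O$ be the closure of its orbit in $Y_{R_0}$. Since $O_K$ contains a closed orbit, $O$ meets the special fiber. Choose an integral one-dimensional subscheme of $O$ through a closed point of the special fiber, with generic point in the orbit. It gives an extension of $x$. The last assertion is the valuative criterion \cite[7.10]{LMB}, for which complete discrete valuation rings with algebraically closed residue field suffice.
\end{proof}

\section{$A_k^-/A_k/A_k^+$-stability}\label{S:stability}

In this section we define the seven stability conditions and show that they are open.

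\subsection{Definition of $A_k^-/A_k/A_k^+$-stability}

\begin{definition}[$H_k$-curves]
For $k\in\{2,3,4\}$, an \emph{$H_k$-curve} $(E,Q)$ is a curve
\[
y^2=x^{k+1}+a_2x^{k-1}+\dots+a_{k+1},
\]
completed by a set $Q$ of smooth points at infinity, one if $k$ is even and two if $k$ is odd. It is \emph{monomial} if all $a_j$ vanish, or equivalently if it has an $A_k$-singularity. We write $E^\circ=E\setminus Q$.
\end{definition}

Riemann--Roch gives the following descriptions among curves with $A$-singularities. An $H_2$-curve (\emph{elliptic tail}) is an irreducible curve of genus one with a smooth point. An $H_3$-curve (\emph{bridge}) is a curve of genus one with two smooth points, which is either irreducible or a union of two lines with one of the points on each. An $H_4$-curve (\emph{Weierstrass tail}) is an irreducible curve of genus two with a smooth point $q$ such that $h^0(2q)=2$. Counting the points of $Q$ as special, we see that
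\begin{equation}\label{E:nodes}
\text{no node of an $H_k$-curve lies on a bead.}
\end{equation}

\begin{definition}[Destabilizing curves]
An \emph{$H_k$-curve in} a pointed curve $C$ is a morphism $E\to C$ that embeds $E^\circ$ as an open set without marked points, and sends $Q$ injectively to marked points or singularities of type $A_1$, $A_3$ or $A_4$. These are its \emph{attaching points}. An attaching point is \emph{nodal} if it is a node or a marked point.

An \emph{elliptic chain} is a sequence of bridges in $C$ without common components, called \emph{links}, such that the second point of each link and the first point of the next are the two branches of a tacnode. The two remaining attaching points are its \emph{ends}, which may coincide. A \emph{Weierstrass chain} is defined in the same way, except that its last link is an $H_4$-curve, so that it has one end. The \emph{destabilizing curves} are of three types:
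\begin{itemize}
\item[(T)] $H_2$-curves in $C$;
\item[(E)] elliptic chains each of whose ends is nodal or an $A_4$-singularity;
\item[(W)] Weierstrass chains whose end is nodal.
\end{itemize}
\end{definition}

Injectivity on $Q$ is not required in \cite{ASW}. This affects destabilizing curves only when $(g,n)=(2,0)$, a case excluded there as well.

\begin{definition}[Stability]\label{D:stability}
The stacks $\SM_{g,n}(A_k^-)$, $\SM_{g,n}(A_k)$ and $\SM_{g,n}(A_k^+)$ consist of the families in $\cU_{g,n}$ whose geometric fibers satisfy the following conditions.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccccc}
&A_2^-&A_2&A_2^+=A_3^-&A_3&A_3^+=A_4^-&A_4&A_4^+\\ \hline
\text{worst singularity}&A_1&A_2&A_2&A_3&A_3&A_4&A_4\\
\text{forbidden types}&\text{none}&\text{none}&\text{T}&\text{T}&\text{T, E}&\text{T, E}&\text{T, E, W}
\end{array}
\]
\end{definition}

\subsection{Deformation-openness}
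The next proof follows the outline of \cite[\S4]{ASW} and \cite[\S2]{AFSW}, with degree counts in place of a list of topological types.

\begin{prop}\label{P:open}
Let $\cC\in\cU_{g,n}(R)$. If the generic fiber contains a destabilizing curve, then $C$ contains one of the same type or of an earlier type in the order \textup{(T), (E), (W)}.
\end{prop}

\begin{proof}
Let $F_1,\dots,F_s$ be the links, where a curve of type (T) counts as a single link.

\emph{Step 1: attaching points.} Near a singular point of $C$ the family is formally $y^2=f(x)$, with $f$ monic of degree at most $5$. If the point lies on two irreducible components of $\cC$, then $f=h^2$. These components are then the smooth sheets $y=\pm h$, and they meet in the generic fiber at the roots of $h$. This applies to the limit of an attaching node or tacnode, since its second branch does not belong to the link. Such a singularity therefore keeps its type unless $h$ has two distinct roots. An attaching $A_4$-singularity also keeps its type, because then $f=(x-a)^5$.

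Take the closure of each link and normalize it along the attaching sections. We obtain a flat family. Its special fiber maps to $C$ by an open immersion, missing the marked points, away from one or two smooth attaching points. These have the same types as before, with one exception: if $h$ has two distinct roots, then the two attaching nodes of a bridge collide, and the limit is attached at a single tacnode.

\emph{Step 2: genus one.} Let $F$ be any curve of genus one that maps to $C$ in this way. It consists of a genus one subcurve $F'$ with trivial dualizing sheaf, and of trees of lines attached to $F'$ at nodes \cite[\S3]{Smy}. As $L$ is ample, each tree contains an attaching point, which we replace by the root of the tree. Ampleness also forces each component of $F'$ to contain one of the resulting points. So $F'$ is either an $H_2$-curve in $C$, in which case we are done, or a bridge each of whose attaching points is the original one or a node.

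\emph{Step 3: genus two.} Let $(F,q)$ be the limit of an $H_4$-curve, and let $Z$ be the component containing $q$. If $\omega_F(q)$ is not ample, then $Z$ is a line meeting the rest of $F$ in one node. In that case we contract $Z$ in the family, as in the stabilization of a pointed curve, and the node becomes the attaching point. Now $\omega_F(q)$ is ample of degree $3$, and by semicontinuity there is a nonconstant $x\in H^0(F,\cO(2q))$. If $F$ is irreducible, it is an $H_4$-curve.

Otherwise let $Z$ again be the component containing $q$, and let $D$ be a connected component of $\overline{F\setminus Z}$. The function $x$ is constant on $D$ and has degree at most $2$ on $Z$, so $D\cap Z$ has length $e\leq2$. Since
\[
0<\deg\omega_F|_D=2p_a(D)-2+e\leq2,
\]
the curve $D$ has genus one. It is attached at one node, one tacnode or two nodes, so Step~2 gives a curve of type (T) or (E).

\emph{Step 4: conclusion.} We may now assume that each $F_j$ yields an $H_k$-curve $F_j'$ in $C$, with the same $k$, whose attaching points are the original ones or nodes. Let $a$ be the last index for which the first attaching point of $F'_a$ is not a tacnode. Let $b\geq a$ be the first index for which $F'_b$ does not have a tacnode as second attaching point. Then $F'_a,\dots,F'_b$ is a chain of the required type.
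\end{proof}

\begin{corollary}\label{C:open}
The seven stacks are open in $\cU_{g,n}$. In particular they are algebraic and of finite type, and Theorem~\ref{T:main}(2) holds.
\end{corollary}

\begin{proof}
A bound on the singularities is an open condition. Stratify $H$ so that, on a finite cover of each stratum, the curves have a simultaneous normalization with constant singularity types and incidences. The existence of a destabilizing curve of a given type depends only on these data and on conditions $h^0(2q)\geq2$, so it is a constructible condition. Proposition~\ref{P:open} shows that the removed loci are stable under specialization.
\end{proof}

\section{The polyhedron of models}\label{S:models}

Throughout this section and the next, $X$ is a smooth $n$-pointed curve of genus $g$ over $K$. Starting from one limit of $X$, we construct a polyhedron of others.

\subsection{Models and edges}
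A \emph{model} is a flat projective $R$-scheme with generic fiber $X$ and reduced special fiber. It is normal, so each component of its special fiber defines a valuation of $K(X)$ extending $v$. We use the following standard facts; see \cite[\S6.7]{BLR} and \cite[\S\S8.3, 10.3]{Liu}.

\begin{itemize}
\item A model is determined by its set of valuations. Any proper subset of the components can be contracted, and the result is a model.
\item At a node of the special fiber, the completed local ring is $R[[z,w]]/(zw-t^\ell)$. At a marked point it is $R[[z]]$, with the section at $z=0$, and we put $\ell=\infty$. We call nodes and marked points \emph{edges}, and $\ell$ their \emph{length}. For rational $s\in[0,\ell]$, the valuation at \emph{distance} $s$ along the edge is
\[
v_s\Big(\sum_{j\in\ZZ}a_jz^j\Big)=\min_j\,\big(v(a_j)+js\big).
\]
It does not depend on the coordinates. The valuations $v_0$ and, at a node, $v_\ell$ are those of the branches.
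\item Adding finitely many $v_s$ with $0<s<\ell$ \emph{subdivides} the edge. It inserts a chain of lines, with coordinate $z/t^s$ on the line $v_s$. The node between consecutive $v_s$ and $v_{s'}$ is $(z/t^s)(t^{s'}/z)=t^{s'-s}$. Conversely, contracting a line whose only special points are two edges undoes a subdivision.
\end{itemize}

\subsection{Contracting an $H_k$-curve}
Let $\cB$ be a model in $\cU_{g,n}(R)$, and let $(E,Q)$ be a nodally attached $H_k$-curve in $B$. The \emph{edges of $E$} are its attaching points. For $q\in Q$, let $z_q$ be the coordinate on the edge that restricts to a parameter on $E$, and let $v_{q,s}$ be the valuation at distance $s$ from $E$.

Let $r>0$ be rational and at most the length of each edge of $E$. Add the valuations $v_{q,r}$ and contract $E$ to a point $\xi$. The branches of the new special fiber at $\xi$ are indexed by $Q$, and their normalizations have parameters $u_q=t^r/z_q$.

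\begin{lemma}\label{L:contract}
There are $\rho\in\QQ_{>0}\cup\{\infty\}$ and $c,c_1,c_2\in\kappa^*$, independent of $r$, such that the completed local ring of the special fiber at $\xi$ is
\[
\begin{array}{ll}
\kappa+u^2\kappa[[u]]&\text{if }k=2,\\[2pt]
\kappa+\kappa\,(c_1u_1,c_2u_2)+\big(u_1^2\kappa[[u_1]]\times u_2^2\kappa[[u_2]]\big)&\text{if }k=3,\\[2pt]
\kappa+\kappa\,\phi+u^4\kappa[[u]]&\text{if }k=4,
\end{array}
\]
where $\phi$ is $u^2$, $u^2+cu^3$ or $u^3$ according as $r<\rho$, $r=\rho$ or $r>\rho$. We take $\rho=\infty$ for $k\leq3$, so that $\xi$ is an $A_k$-singularity exactly when $r\leq\rho$. If $E=B$ and $\rho=\infty$, then $X$ is an $H_k$-curve.
\end{lemma}

\begin{proof}
Let $A$ be the ring of functions on the formal completion of $\cB$ along the affine curve $E^\circ$. Each $f\in A$ has expansions $\sum_jf_{q,j}z_q^{-j}$, with coefficients in $R$ that tend to $0$ as $j\to+\infty$. If all these expansions lie in the rings $R[[z_q,u_q]]/(z_qu_q-t^r)$, then $f$ extends across $Q$ on every infinitesimal neighborhood of $E$ in the subdivided model. By the theorem on formal functions, $f$ then lies in the completed local ring of the contracted model at $\xi$.

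Say that $f$ has \emph{order at most $\mu$} if $f_{q,j}=0$ for all $j>\mu$. In that case the previous paragraph applies to $t^{\mu r}f$, whose restriction to the branch $q$ is $\bar f_{q,\mu}u_q^\mu$.

Suppose that $H^1(E,\cO(\mu Q))=0$. Then the polar terms of order greater than $\mu$ of a function on $E^\circ$ can be prescribed freely. Hence every section of $\cO_E(\mu Q)$ lifts to an element of $A$ of order at most $\mu$: take any lift, and remove the unwanted terms modulo successive powers of a uniformizer. The vanishing holds for $\mu\geq1$ if $k\leq3$, and for $\mu\geq3$ if $k=4$. When it also holds for $\mu-1$, the leading coefficients of a section of $\cO_E(\mu Q)$ are arbitrary. This gives the last summand in each line of the statement. For $k=3$, the function $x$ has a simple pole at each point of $Q$, and it gives $(c_1u_1,c_2u_2)$.

For $k=4$, scale $x$ so that its expansion begins with $z^{-2}$. As a section of $\cO_E(3q)$, it lifts to
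\[
f=az^{-3}+bz^{-2}+\cdots,\qquad v(a)>0,\quad \bar b=1.
\]
Put $\rho=v(a)$. For $r\leq\rho$ use $t^{2r}f=(a/t^r)u^3+bu^2+\cdots$, and for $r>\rho$ use $t^{3r}f/a=u^3+(bt^r/a)u^2+\cdots$. In each case we obtain $\phi$.

Thus the local ring contains the stated space, which has codimension $p_a(E)+|Q|-1$ in $\prod_q\kappa[[u_q]]$. The local ring has the same codimension, because the contraction does not change the genus of the special fiber. So the two are equal.

The last assertion is clear for $k\leq3$. For $k=4$ we have $a=0$, so $f$ is a nonconstant formal section of $\cO_\cB(2p_1)$. It is algebraic because $\cB$ is proper.
\end{proof}

\subsection{The polyhedron}
Now let $(E_i,Q_i)$, $i\in I$, be nodally attached $H_{k_i}$-curves in $B$ without common components, and let $\rho_i$ be given by Lemma~\ref{L:contract}.

\begin{definition}
The polyhedron $P\subset\QQ^I$ is defined by the inequalities
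\[
0\leq r_i\leq\rho_i\quad(i\in I),\qquad\qquad
\sum_{i\,:\,e\text{ is an edge of }E_i}r_i\leq\ell_e\quad(e\text{ an edge of }B).
\]
An edge is \emph{tight} at $r$ if its inequality is an equality. For $r\in P$, the model $\cB(r)$ is obtained by adding all the $v_{q,r_i}$, $q\in Q_i$, and contracting each $E_i$ with $r_i>0$ to a point $\xi_i$.
\end{definition}

The contracted curves are disjoint after the subdivision, so Lemma~\ref{L:contract} applies to each of them, and $\xi_i$ is an $A_{k_i}$-singularity. Each new component is a bead through some $\xi_i$, so $L$ has positive degree on it. The degree of $L$ on a surviving old component does not decrease. Hence $\cB(r)\in\cU_{g,n}(R)$. Since every component of $E_i$ meets $Q_i$, the following description holds whether or not the $r_i$ vanish:
\begin{equation}\label{E:valuations}
\begin{gathered}
\text{the valuations of $\cB(r)$ are the $v_{q,r_i}$, for $i\in I$ and $q\in Q_i$,}\\
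\text{and those of the components of $B$ outside the $E_i$.}
\end{gathered}
\end{equation}

The inverse construction is the usual partial stable reduction of an $A_k$-singularity; compare \cite{Has,Fed}.

\begin{lemma}\label{L:blowup}
Let $\cC$ be a model in $\cU_{g,n}(R)$, and let $\xi_i\in C$ be singularities of types $A_{k_i}$, with $k_i\geq2$. Then $\cC=\cB(r)$ for some $\cB$, $(E_i)$ and $r\in P$ as above, where $E_i$ is not monomial and is contracted to $\xi_i$.
\end{lemma}

\begin{proof}
Near $\xi_i$, write $\cC$ as $y^2=x^{k+1}+\sum_{j\geq2}a_jx^{k+1-j}$. The number $e=\min_jv(a_j)/j$ is positive, and it is finite because $X$ is smooth. Blow up the ideal $(x,t^e)$ and normalize. In the coordinates $x'=x/t^e$ and $y'=y/t^{e(k+1)/2}$, the equation becomes
\[
y'^2=x'^{\,k+1}+\sum_{j\geq2}a_jt^{-je}x'^{\,k+1-j},
\]
whose reduction defines a non-monomial $H_k$-curve $E_i$. Near $x'=\infty$, put $z=1/x'$. There we are normalizing the double cover $y^2=x^{k+1}\cdot(\text{unit})$ of $zx=t^e$. The result is two copies of $zx=t^e$ if $k$ is odd, and $\sqrt z\sqrt x=t^{e/2}$ if $k$ is even. So $E_i$ is attached at nodes of one length $r_i$, equal to $e$ or $e/2$.

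Do this for every $i$. A component on which $L$ is no longer positive is a line that meets some $E_i$ and has at most two special points, all of them edges. It has exactly two, since $L$ is ample on $C$ and $(g,n)\neq(2,0)$. Contracting these lines undoes a subdivision and gives $\cB\in\cU_{g,n}(R)$. The edge inequalities for $r$ hold because the $E_i$ were disjoint before this contraction, and $r_i\leq\rho_i$ by Lemma~\ref{L:contract}. Finally $\cC=\cB(r)$ by \eqref{E:valuations}.
\end{proof}

\subsection{Specialization to the midpoint}

\begin{prop}\label{P:midpoint}
For $r,r'\in P$, the curve $B(r)$ specializes to $B\big(\frac{r+r'}2\big)$.
\end{prop}

\begin{proof}
Put $r_\tau=(1-\tau)r+\tau r'$ for rational $\tau\in[0,1]$. The same inequalities of $P$ are equalities for all $0<\tau<1$. They determine the components of $B(r_\tau)$ and how these meet. By Lemma~\ref{L:contract} they also determine the local rings at the $\xi_i$ in terms of the $u_q$. Each $u_q$ is a fixed parameter on an old component or a coordinate on a bead, and two such coordinates on one bead are reciprocal. So the curves $B(r_\tau)$ with $0<\tau<1$ are all isomorphic. It remains to show that $B(r)$ specializes to $B(r_\tau)$ for small $\tau$.

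We first compare the lattices $\Lambda_\tau=H^0(\cB(r_\tau),L^m)$ in $H^0(X,L^m)$. By normality, a section $\sigma$ lies in $\Lambda_\tau$ exactly when its order along each valuation in \eqref{E:valuations} is nonnegative. On an edge, write $\sigma=f\,(dz/z)^m$. As $dz/z$ generates $L$ on every subdivision, the order of $\sigma$ along $v_s$ is $v_s(f)$, a concave piecewise linear function of $s$. (This is essentially the weight function of \cite{MN}.) If $\sigma$ is scaled to have order zero along $v_0$, the slope at $s=0$ is the order at $z=0$ of its reduction. These reductions lie in a $\kappa$-vector space of dimension at most $N$, since sections with independent reductions are independent. So the slope at $s=0$ is bounded independently of $\sigma$. The same holds at $s=\ell$ for a node, and at a marked point all slopes are nonnegative. By concavity all slopes are uniformly bounded. Hence there is a positive integer $c$ with
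\[
t^{c\tau}\Lambda_0\subset\Lambda_\tau\subset t^{-c\tau}\Lambda_0.
\]

Choose bases of these lattices. They give points $h_\tau\in H(R)$ with $h_\tau=\gamma_\tau h_0$, where the entries of $\gamma_\tau^{\pm1}\in G(K)$ have valuation at least $-c\tau$. Represent $h_0$ by a vector $w+w'$, where $0\neq w\in W_\kappa$ and $v(w')\geq a>0$. Here the valuation of a vector is the least valuation of its coordinates. For small $\tau$, the entries of $\gamma_\tau^{\pm1}$ acting on $W$ have valuation greater than $-a/2$, and so
\[
v(\gamma_\tau w)<a/2<v(\gamma_\tau w').
\]
Thus $h_\tau$ and $\gamma_\tau[w]$ have the same limit in $\PP(W)$. As $[w]$ is the Hilbert point of $B(r)$, the Hilbert point of $B(r_\tau)$ lies in the closure of its orbit.
\end{proof}

\section{Stable models}\label{S:stable}

In this section we show that, for each stability condition, the stable models of $X$ form a face of one of three polyhedra.

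\subsection{Three base models}
For $k=2,3,4$ we define a model $\cB_k$. Its polyhedron $P_k$ is formed from \emph{all} the nodally attached $H_l$-curves $E_i$ in $B_k$ with $l\leq k$.
\begin{itemize}
\item $\cB_2$ is the Deligne--Mumford model, which exists and is unique \cite{DM,Knu}. No edge joins two elliptic tails, since $(g,n)\neq(2,0)$. So $P_2=\prod[0,\ell_i]$, and the $\ell_i$ are finite unless $(g,n)=(1,1)$.
\item For $(g,n)\neq(1,1)$, we put $\cB_3=\cB_2((\ell_i)_i)$.
\item Call a bridge in $B_3$ a \emph{loop} if its two edges have equal length and lead to the same line. This line is not part of a bridge. We put $\cB_4=\cB_3(r)$, where $r_i$ is that common length if $E_i$ is a loop, and $r_i=0$ otherwise.
\end{itemize}
These steps create no new components. So the curves $B_k$ have no beads and no $A_4$-singularities, and each of their tacnodes has both branches on one component. We check in the next lemma that the $E_i$ have no common components, so that $P_k$ is defined.

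Let $r\in P_k$, and suppose that $r_i$ is less than $\rho_i$ and less than the length of each edge of $E_i$. Then the components $v_{q,r_i}$, $q\in Q_i$, form an $H_{k_i}$-curve in $B_k(r)$, which we call $F_i$. It is $E_i$ if $r_i=0$, and it is monomial otherwise, by Lemma~\ref{L:contract}. For an edge $e$ of $E_i$,
\begin{equation}\label{E:attach}
\begin{gathered}
\text{$F_i$ is attached nodally along $e$ if $e$ is not tight;}\\
\text{if $e$ is tight, it leads to some $E_j$ with $r_j>0$, and $F_i$ is attached at $\xi_j$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{L:dictionary}
The $E_i$ in $B_k$ have no common components. For $r\in P_k$ and $l\leq k$, every $H_l$-curve $F$ in $B_k(r)$ is one of the $F_i$. For $k\geq3$, the curve $B_k(r)$ contains no curve of type \textup{(T)}.
\end{lemma}

\begin{proof}
We treat $k=2,3,4$ in turn. The lemma for smaller $k$ shows that $B_3$ and $B_4$ have no elliptic tails, and that the bridges in $B_4$ are the bridges in $B_3$ other than the loops. So the last assertion follows from the second. An irreducible $E_i$ is determined by its component. A reducible one consists of two lines that meet in two nodes, and either line determines the other because it has only three special points. This proves the first assertion.

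Suppose that $F^\circ$ contains no $\xi_i$. The singular points on a bead of $B_k(r)$ are nodes and points $\xi_i$, so $F$ contains no bead, by \eqref{E:nodes}. Hence $F$ is an $H_l$-curve in $B_k$. It is not attached at a tacnode of $B_k$, for the other branch would also lie on $F$. So it is some $E_i$, and $r_i=0$.

Suppose that $\xi_i\in F^\circ$ and $k_i=l$. Then $F$ is monomial, and its components $v_{q,r_i}$ are beads. As $B_k$ has no beads, $r_i$ is less than the lengths of the edges of $E_i$. If $l=4$, the condition $h^0(2q)=2$ says that a polynomial of degree two in $u$ lies in the local ring at $\xi_i$, so $r_i<\rho_i$. Thus $F=F_i$.

In the remaining case, $\xi_i\in F^\circ$, $k_i=3$ and $l=k=4$. Then $F$ is rational with three special points, two of them over $\xi_i$. It therefore comes from a line of $B_3$ to which both edges of $E_i$ lead, and both edges have length $r_i$. So $E_i$ is a loop, which is impossible.
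\end{proof}

\subsection{Chains as augmenting paths}
For $k\geq3$ and $w\in\{0,\frac13\}$, consider the linear function
\[
f_w(r)=\sum_{k_i=3}r_i+w\sum_{k_i=4}r_i.
\]

\begin{prop}\label{P:LP}
Let $k\geq3$ and $r\in P_k$. Then $B_k(r)$ has no chain of type \textup{(E)} if and only if $r$ maximizes $f_0$ on $P_k$. For $k=4$, it has no chain of type \textup{(E)} or \textup{(W)} if and only if $r$ maximizes $f_{1/3}$ on $P_4$.
\end{prop}

\begin{proof}
Call $d\in\QQ^I$ \emph{feasible} if $r+\epsilon d\in P_k$ for small $\epsilon>0$. The point $r$ fails to maximize $f_w$ exactly when $f_w(d)>0$ for some feasible $d$.

Suppose that $B_k(r)$ has a chain of one of the types in question. Its links are curves $F_i$, by Lemma~\ref{L:dictionary}. Put $d_i=1$ if $F_i$ is a link, $d_j=-1$ if $\xi_j$ is an attaching point of a link, and $d=0$ elsewhere. These rules do not conflict, because the links have no common components. By \eqref{E:attach}, $d$ is feasible. We have $f_w(d)\geq1-2w>0$ for type (E), and $f_w(d)=w$ for type (W).

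Conversely, let $d$ be feasible with $f_w(d)>0$. Feasibility is a set of conditions of the forms $d_i\geq0$, $d_i\leq0$ and $d_i\leq-d_j$, and these survive if one odd nondecreasing function is applied to all entries. Hence for $c>0$ the vector $d^c$ is feasible, where $d_i^c=\sgn d_i$ if $|d_i|>c$ and $d^c_i=0$ otherwise. Since $d=\int_0^\infty d^c\,dc$, we may assume that the entries of $d$ are $0$ and $\pm1$.

Form a graph on the support of $d$ from the tight edges that join entries of opposite signs. It includes every tight edge at a positive entry, so the restriction of $d$ to each connected component is feasible. We may therefore assume that the graph is connected. Bridges have two edges and $H_4$-curves have one, so the graph is a cycle or a path, with alternating signs. A cycle has $f_w(d)=0$, so we have a path. The sum $b$ of the entries at its bridges is $-1$, $0$ or $1$, and $H_4$-curves occur only at its ends. As $2w<1$, the inequality $f_w(d)>0$ leaves two cases.
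\begin{itemize}
\item $b=1$. The bridges have signs $+,-,\dots,+$, and any $H_4$-curves are negative.
\item $b=0$ and $w>0$. The path has signs $+,-,\dots,+$, and exactly one of its vertices is an $H_4$-curve.
\end{itemize}
By feasibility, $F_i$ is defined for each positive entry. These curves have no common components, because no tight edge joins two positive entries. By \eqref{E:attach}, they form a chain of type (E) in the first case and of type (W) in the second.
\end{proof}

\subsection{Classification of stable models}

\begin{theorem}\label{T:face}
Let $\cM$ be one of the seven stacks, and let $X\in\cM(K)$ be smooth. The models of $X$ in $\cM(R)$ are the $\cB_k(r)$, where $r$ ranges over the following nonempty convex subset of $P_k$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l@{\qquad\qquad}l|l}
A_2^-&\{0\}\subset P_2&A_3^+=A_4^-&\text{the maximizers of $f_0$ on }P_3\\
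A_2&P_2&A_4&\text{the maximizers of $f_0$ on }P_4\\
A_2^+=A_3^-&\{0\}\subset P_3&A_4^+&\text{the maximizers of $f_{1/3}$ on }P_4\\
A_3&P_3&&
\end{array}
\]
\end{theorem}

\begin{proof}
If $(g,n)=(1,1)$, then $X$ is an elliptic tail and only the first two conditions occur. So the required $\cB_k$ is always defined. The listed sets are convex, and their points give models in $\cM$ by Lemma~\ref{L:dictionary} and Proposition~\ref{P:LP}.

A coordinate $r_i$ is bounded on $P_k$ unless $E_i=B_k$ and $\rho_i=\infty$. In that case $X$ is an $H_{k_i}$-curve by Lemma~\ref{L:contract}, and $X\in\cM$ implies that $r_i$ does not occur in the function to be maximized. A bounded rational linear function on a rational polyhedron has a rational maximizer, so the sets are nonempty.

We now show that there are no other models. Let $\cC$ be an $A_k$-stable model. Applying Lemma~\ref{L:blowup} to all its $A_k$-singularities, write $\cC=\cB(s)$, where $B$ has only singularities $A_l$ with $l<k$. Then $\cB$ is $A_k^-$-stable. Indeed, a curve in $B$ forbidden by $A_k^-$-stability shares no component with a nodally attached $H_k$-curve. It would survive in $C$, with its nodal attaching points remaining nodal or becoming $A_k$-singularities, and would still be forbidden.

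For $k=2$ it follows that $\cB=\cB_2$, which settles $A_2$. If some $r_i<\ell_i$, then $B_2(r)$ contains the elliptic tail $F_i$. So $\cB_3$ is the only $A_2^+$-stable model. For $k=3$ it now follows that $\cB=\cB_3$. This settles $A_3$, and Proposition~\ref{P:LP} settles $A_3^+$.

For $k=4$ we obtain $\cB=\cB_3(r)$ with $r$ maximizing $f_0$. The coordinate of a loop is constrained only by the length of its own edges, so it equals that length. Hence $\cB=\cB_4(r')$ by \eqref{E:valuations}, where $r'$ vanishes at the $H_4$-curves. By Lemma~\ref{L:dictionary}, the $H_4$-curves in $B$ are among those of $B_4$, and their edges in $\cB$ are initial segments of their edges in $\cB_4$. By \eqref{E:valuations} and Lemma~\ref{L:contract}, $r'+s\in P_4$ and $\cC=\cB_4(r'+s)$. Proposition~\ref{P:LP} now settles $A_4$ and $A_4^+$.
\end{proof}

\section{Weak properness of $\SM_{g,n}(A_k^-)$, $\SM_{g,n}(A_k)$, $\SM_{g,n}(A_k^+)$}\label{S:proof}

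In this section we finish the proof of Theorem~\ref{T:main}. Let $\cM$ be one of the seven stacks, which we may assume to be nonempty. By Corollary~\ref{C:open}, it remains to show that $\cM$ is weakly separated and universally closed.

\subsection{Uniqueness of closed limits}

\begin{prop}
$\cM$ is weakly separated.
\end{prop}

\begin{proof}
By Theorem~\ref{T:face}, two linked curves have the form $B_k(r)$ and $B_k(r')$, and $B_k(\frac{r+r'}2)$ lies in $\cM$. Both specialize to this curve by Proposition~\ref{P:midpoint}. Apply Lemma~\ref{L:reduction}(1).
\end{proof}

\subsection{Existence of limits}
Theorem~\ref{T:face} gives limits of smooth curves. As $\cM$ need not be separated, singular curves require a further argument. The sequences of beads that occur in it are variants of the rosaries of \cite{HH2}.

\begin{prop}
Every $K$-point of $\cM$ extends, and $\cM$ is universally closed.
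\end{prop}

\begin{proof}
We use induction on $g$. By Lemma~\ref{L:reduction}(3), it suffices to extend a closed point $x$ of $\cM_K$. By Theorem~\ref{T:face} and Lemma~\ref{L:reduction}(2), $x$ is linked to a curve $y$ that extends. Theorem~\ref{T:face}, with $K$ in the role of $\kappa$, gives $x=B_k(r)$ and $y=B_k(r')$. If $r=r'$ we are done; this always happens when $g=0$. Otherwise let $r''$ be the midpoint. Since $x$ is closed, Proposition~\ref{P:midpoint} gives $x\cong B_k(r'')$.

Put $d=r'-r$. An inequality of $P_k$ that is an equality at $r''$ is an equality at both $r$ and $r'$. So if $d_i\neq0$, then $0<r''_i<\rho_i$, and every edge of $E_i$ that is tight at $r''$ leads to an $E_j$ with $d_j=-d_i$. Following tight edges from one such $E_i$, we find a sequence $S$ of beads in $x$, with consecutive beads joined by tacnodes, of one of two kinds:
\begin{enumerate}
\item[(a)] each of the two ends of $S$ is a node, a marked point, or an $A_2$- or $A_4$-singularity whose local ring is generated by powers of the coordinate on the bead;
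\item[(b)] $S$ is a cycle of even length, and $S=x$.
\end{enumerate}
Write the normalization of the $j$th bead as $z_jw_j=\lambda_j$, with special points $z_j=\infty$ and $w_j=\infty$. Scale the coordinates so that the tacnodes identify $1/w_j$ with $1/z_{j+1}$ to first order. Multiplying $w_j$ and $z_{j+1}$ by one scalar preserves this, and multiplies both $\lambda_j$ and $\lambda_{j+1}$ by that scalar.

In case (a) we may also scale $z_1$, so we can make every $\lambda_j$ equal to $1$. Normalize $x$ at the nodes that are ends of $S$, and mark their preimages. One connected component is $S$, which has positive genus and is defined over $\CC$. The others have genus less than $g$ and at least one marked point. All of them satisfy the stability condition of $\cM$, since a destabilizing curve in one of them would give one in $x$. Extend $S$ as a constant family, extend the others by induction, and glue along the sections. In the special fiber the glued nodes lie on beads, so by \eqref{E:nodes} they do not lie in $F^\circ$ for any $H_l$-curve $F$. A forbidden curve in the special fiber would therefore lift to one of the pieces. Hence the glued family lies in $\cM$.

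In case (b) we can make every $\lambda_j$ equal to $1$ except one of our choice. The remaining one is $\prod_j\lambda_j^{(-1)^j}$ or its inverse, according to the parity of its index, so we can arrange that it lies in $R$. The same equations then define a family over $R$. Its special fiber is a cycle of lines joined by tacnodes, except that it may have one node, in which case the number of lines is odd. A destabilizing curve in it would be an elliptic chain with both ends at the node, whose links would divide the lines into pairs. This is impossible, so the family lies in $\cM$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{The original definition of $A_4^+$-stability}
Let $\cM'\subset\SM_{g,n}(A_4)$ be the complement of the locus of curves with a nodally attached $H_4$-curve. This is the stack denoted $\SM_{g,n}(A_4^+)$ in \cite[\S4]{ASW}. It is open, by the proof of Proposition~\ref{P:open} for a chain with one link. The following example shows why longer chains have to be removed, as they are in \cite{AFSW}.

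\begin{prop}\label{P:counter}
For $(g,n)=(4,1)$, the stack $\cM'$ is not weakly separated.
\end{prop}

\begin{proof}
Let $C$ be a sequence of four beads whose special points are, in order, the marked point, two tacnodes, a node and an $A_4$-singularity. Give the last point the local ring $\CC+\CC(u^2+u^3)+u^4\CC[[u]]$, where the node is at $u=\infty$. Then $C$ contains no $H_4$-curve. Choose a smoothing of $C$ with local equations
\[
y^2=x^4+t^8,\qquad y^2=x^4+t^4,\qquad zw=t,\qquad y^2=x^5+t^{10}.
\]
The proof of Lemma~\ref{L:blowup} presents it as $\cB(2,1,1)$. Here $B$ consists of smooth bridges $E_1,E_2$ and a smooth Weierstrass tail $E_3$, joined in this order by two edges of length $3$. Thus $\cB=\cB_4$. The curve $C'=B(0,3,0)$ consists of $E_1$ and $E_3$ joined by a tacnode. Both $(2,1,1)$ and $(0,3,0)$ maximize $f_0=r_1+r_2$, so $C$ and $C'$ are $A_4$-stable. They are therefore linked curves of $\cM'$.

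Let $C_0$ be a common specialization in $\SM_{4,1}(A_4)$. Since $C'$ is a chain of type (W), Proposition~\ref{P:open} shows that $C_0$ contains an $H_4$-curve. On the other hand, by Step~1 of that proof, the four singularities of $C$ persist in $C_0$, and the normalization of each bead degenerates to a tree of lines. So the only component of $C_0$ of positive genus is the one through the $A_4$-singularity, and it contains no tacnode. The $H_4$-curve is thus nodally attached, and $C_0\notin\cM'$. Now apply Lemma~\ref{L:reduction}(1).
\end{proof}

\begin{remark}
One clause of the definition in \cite{ASW} could be read as removing all $H_4$-curves, however they are attached. The resulting stack is not universally closed for $(g,n)=(3,2)$. To see this, let $B$ consist of a line with two marked points, a smooth bridge and a smooth Weierstrass tail, joined in this order, and smooth both nodes with length $1$. By Theorem~\ref{T:face}, the only $A_4$-stable model is $\cB(1,0)$, and it retains the Weierstrass tail.
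\end{remark}

\end{document}
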